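\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{example}{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\Norm}{\mathcal{N}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\idp}{\mathfrak{p}}
\newcommand{\idP}{\mathfrak{P}}
\newcommand{\ida}{\mathfrak{a}}
\newcommand{\idb}{\mathfrak{b}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title[Upper bounds for dihedral extensions]{Upper bounds for dihedral extensions of number fields}
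\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count extensions of a number field $k$ with dihedral Galois group of order $2\ell$, for primes $\ell\ge7$. Malle predicts a growth $x^a$. We prove unconditionally the upper bound $x^{(3/2-\delta)a+\eps}$ with an explicit $\delta$ which does not depend on $k$. It equals $5/22$ for $\ell=7$ and is asymptotic to $(3/4)^{1/3}\ell^{-2/3}$ for large $\ell$. In particular, the $7$--torsion in the class groups of the quadratic extensions of $k$ with discriminant of norm at most $X$ has average size $O(X^{3/11+\eps})$.
\end{abstract}

\maketitle

\section{Introduction}

Fix a number field $k$ and write $\Norm$ for the absolute norm. For a transitive group $1\neq G\le S_n$ we consider
$$Z(k,G;x):=\#\{K/k : \operatorname{Gal}(K/k)=G,\ \Norm(d_{K/k})\le x\}.$$
Here $K\subset\bar\Q$ has degree $n$ over $k$, and the Galois group is that of the normal closure, acting on the $n$ embeddings of $K$. The expected growth of this function is governed by the following invariant.

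\begin{definition}
If $g\in G$ has $c$ cycles, fixed points included, put $\ind(g):=n-c$. Then $a(G)$ is the reciprocal of the smallest index of an element $g\ne1$.
\end{definition}

\begin{conjecture}[Malle \cite{Ma}]\label{con}
For every $\eps>0$ and large $x$ we have
$$x^{a(G)}\ll Z(k,G;x)\ll x^{a(G)+\eps}.$$
\end{conjecture}

\begin{example}
For an odd prime $\ell$ the dihedral group of order $2\ell$ has two faithful transitive actions, $D_\ell\le S_\ell$ and $D_\ell(2\ell)\le S_{2\ell}$. In both of them the reflections have the smallest index, so $a(D_\ell)=2/(\ell-1)$ and $a(D_\ell(2\ell))=1/\ell$.
\end{example}

For these two groups and $k=\Q$, Kl\"uners \cite{Kl} established the lower bound. He reduced the upper bound to the sum
$$S(X):=\sum_{[M:k]=2,\ \Norm(d_{M/k})\le X}h_\ell(M),\qquad h_\ell(M):=\#\Cl_M[\ell].$$
An estimate $S(X)\ll X^{3/2-\delta+\eps}$ leads to
\begin{equation}\label{eq:goal}
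Z(k,G;x)\ll x^{(3/2-\delta)a(G)+\eps}.
\end{equation}
His unconditional result is the case $\delta=0$, and the Cohen--Lenstra heuristics would give $\delta=1/2$. Since then Cohen and Thorne \cite{CT} have reached $\delta=1/(2\ell)$, Frei and Widmer \cite{FW} $\delta=1/(\ell+2)$, and Koymans and Thorner \cite{KT} $\delta=1/(\ell+1)$. The last paper allows an arbitrary ground field. For $k=\Q$ and $\ell\ge5$ one gets $\delta=3/(2\ell+2)$ from the work of Heath-Brown and Pierce \cite{HBP} on imaginary fields and of Chan and Koymans \cite{CK} on real fields.

Our aim is to prove \eqref{eq:goal} for every number field $k$ and every prime $\ell\ge7$ with $\delta=\delta(\ell)$, where
\begin{equation}\label{eq:delta}
\delta(7)=\frac5{22},\quad \delta(11)=\frac7{44},\quad \delta(13)=\frac2{13},\quad \delta(\ell)=\frac1j\ \mbox{ for }\ell\ge17,
\end{equation}
and $j$ is the least odd number with $3j^2(j-2)\ge4\ell^2$. This is Theorem \ref{main}. We have $\delta(\ell)>3/(2\ell+2)$ in all cases, and $\delta(\ell)\sim(3/4)^{1/3}\ell^{-2/3}$. For instance, $\delta(101)=1/25$ replaces $1/68$. We do not reach the conjectured value $1/2$.

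The proof starts from the observation that large torsion produces many ideals of small norm whose $\ell$th power is principal, as in \cite{So,EV,HBP}. We count these with the determinant method of Bombieri--Pila \cite{BP} and Heath-Brown \cite{HB}. The closest earlier work is that of Reuss \cite{Re} and Diao \cite{Di} on Pell's equation. Diao shows that only $O(X^{1-c/\theta^2})$ nonsquares $D\le X$ have a fundamental solution below $D^\theta$. Section \ref{sec:pencil} replaces the factorization of the equation used in these papers. The first case of Lemma \ref{lem:local} is a $p$--adic counterpart of the cancellation found by Diao, and our order $\ell^{-2/3}$ corresponds to the saving $\theta^{-2}$. Both papers save only a square root when counting points on their auxiliary curves. We avoid this loss by working with ideals which have many prime factors, see Proposition \ref{prop:count}.

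From now on $d=[k:\Q]$, and $\ell=2m+1\ge7$ is prime. The number $X$ is large, and $\eps>0$ may change from line to line. Implied constants depend on $k$, $\ell$, $\eps$ and the parameters which we declare to be fixed. Heights are multiplicative. By the \emph{divisor bound} we mean two standard facts about fields of bounded degree: a nonzero ideal of norm $X^{O(1)}$ has $O(X^\eps)$ divisors, and a fractional ideal has $O(X^\eps)$ generators of height $X^{O(1)}$.

\section{Dihedral fields and class groups}

We first recall the reduction of \cite{Kl}.

\begin{lemma}\label{lem:transfer}
Suppose that $S(X)\ll X^\beta$ with $\beta\ge1$. Then $Z(k,G;x)\ll x^{\beta a(G)}$ for $G=D_\ell$ and for $G=D_\ell(2\ell)$.
\end{lemma}
\begin{proof}
Let $N/k$ be dihedral of degree $2\ell$, with subfields $M$ and $K$ of degrees $2$ and $\ell$ over $k$. By \cite[Section 2]{Kl} the conductor of $N/M$ is $\idb\OO_M$ for an ideal $\idb$ of $k$, and
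$$d_{N/k}=d_{M/k}^{\ell}\idb^{2(\ell-1)},\qquad d_{K/k}=d_{M/k}^{m}\idb^{\ell-1}.$$
If $\idb$ has $w$ prime factors, the $\ell$--rank of $(\OO_M/\idb\OO_M)^\times$ is at most $2w+O(1)$. So there are $O(h_\ell(M)\Norm(\idb)^\eps)$ fields $N$ for given $M$ and $\idb$. Hence
$$Z(k,D_\ell(2\ell);x)\ll\sum_{\idb}\Norm(\idb)^\eps\, S\bigl(x^{1/\ell}\Norm(\idb)^{-2(\ell-1)/\ell}\bigr)\ll x^{\beta/\ell}.$$
For $D_\ell$ the argument of $S$ becomes $x^{1/m}\Norm(\idb)^{-2}$.
\end{proof}

Now we fix a real number $\kappa$ with $2<\kappa<\ell/2$ and an integer $s\ge2$. We put
$$Q:=X^{1/\kappa},\qquad P:=Q^{1/(2s)},\qquad H:=Q^{1/d}.$$
Let $\mathcal P$ be the set of principal prime ideals of $k$ of degree one with norm in $(P,2P]$. Its cardinality is $\Pi\asymp P/\log P$. A bar denotes conjugation in a quadratic extension of $k$.

\begin{definition}
A \emph{modulus} is a generator $a$ of a product of $2s$ distinct primes of $\mathcal P$ such that all conjugates of $a$ have absolute value $\asymp H$. We let $\MM(a)$ be the set of quadratic extensions $M/k$ with $X/2<\Norm(d_{M/k})\le X$ which contain an ideal $\ida$ and an element $\alpha$ such that
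$$\ida\bar\ida=(a),\quad \ida+\bar\ida=\OO_M,\quad \ida^\ell=(\alpha),\quad \alpha\bar\alpha=a^\ell,$$
and all conjugates of $\alpha$ have absolute value $\asymp H^{\ell/2}$.
\end{definition}

The constants in this definition are fixed, and large enough for the following proof.

\begin{lemma}\label{lem:amp}
We have
$$S(X)-S(X/2)\ll X^{3/2+\eps}Q^{-1/2}+X^{1/2+\eps}\max_a\#\MM(a).$$
\end{lemma}
\begin{proof}
There are $O(X)$ fields $M$ to consider. Their class numbers and regulators satisfy Landau's bound $h_MR_M\ll X^{1/2+\eps}$.

Let $\chi_M$ be the character of $M/k$. The large sieve \cite{Hu} gives
$$\sum_M\Bigl|\sum_{\Norm(\idb)\le Y}c_\idb\chi_M(\idb)\Bigr|^2\ll(X^2+Y)\sum|c_\idb|^2.$$
Apply this to the $n$th power of $\sum_{\idp\in\mathcal P}\chi_M(\idp)$, where $n$ is fixed with $P^n\ge X^2$. We see that this sum has absolute value at most $\Pi/2$ for all but $O((\log X)^n)$ fields. The exceptions contribute $O(X^{1/2+\eps})$, and we discard them. We also discard the fields with $h_\ell(M)\le X^{1/2+2\eps}Q^{-1/2}$.

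In a remaining field $\Pi'\gg\Pi$ primes of $\mathcal P$ split. Choose one prime $\idP$ above each of them, and let $\mathcal I$ be the group generated by these $\idP$. The subgroup $\mathcal I_0$ of those $\idb$ for which $\idb^\ell=(\xi)$ is principal has index at most $h_M/h_\ell(M)$. Let $\mathbb T$ be the quotient of the usual logarithmic hyperplane of $M$ by the unit lattice. The vector
$$\bigl(\log|\xi|_w-\tfrac1{2d}\log|\Norm(\xi)|\bigr)_{w\mid\infty}$$
defines a homomorphism $\rho:\mathcal I_0\to\mathbb T$. It extends to $\mathcal I$ because $\mathbb T$ is divisible. Nonzero vectors of the unit lattice have length $\gg1$. Subdividing a reduced basis therefore gives a subgroup $\mathbb T_0$ of order $O(R_M)$ which comes within $O(1)$ of every point of $\mathbb T$. Put
$$\mathcal G:=\mathcal I/\mathcal I_0\times\mathbb T_0,\qquad\mbox{so that}\quad \#\mathcal G\ll X^{1/2+\eps}/h_\ell(M)\le P^sX^{-\eps}.$$
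Let $[\idP]\in\mathcal G$ consist of the class of $\idP$ and a point of $\mathbb T_0$ nearest to $\rho(\idP)$.

Denote by $E$ the number of solutions of
$$[\idP_1]+\dots+[\idP_s]=[\idP_{s+1}]+\dots+[\idP_{2s}].$$
It is the mean of $|W(\chi)|^{2s}$ over the characters of $\mathcal G$, where $W(\chi)=\sum_\idP\chi([\idP])$. Thus $E\ge\Pi'^{2s}/\#\mathcal G$, and $E/\Pi'^s\to\infty$. The number of solutions with a repeated prime is at most $\binom{2s}2\Pi'$ times the mean of $|W|^{2s-2}$. By H\"older's inequality this is $O(\Pi'E^{1-1/s})=o(E)$.

For a solution with distinct primes let $\ida=\idP_1\cdots\idP_s\bar\idP_{s+1}\cdots\bar\idP_{2s}$. The ideal $\idP_1\cdots\idP_s/(\idP_{s+1}\cdots\idP_{2s})$ lies in $\mathcal I_0$, and its image under $\rho$ is within $O(1)$ of zero. Each prime of $\mathcal P$ has a generator with conjugates of comparable size. Hence $\ida^\ell$ and $\ida\bar\ida$ have generators $\alpha\in M$ and $a\in k$ of the required sizes. Then $\alpha\bar\alpha=\eta a^\ell$ with one of finitely many units $\eta$, and we replace $a,\alpha$ by $\eta a,\eta^m\alpha$.

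So $M\in\MM(a)$ for $\gg\Pi^{2s}h_\ell(M)X^{-1/2-\eps}$ moduli. As there are $O(\Pi^{2s})$ moduli in all, the lemma follows.
\end{proof}

\section{Pencils of quadratic forms}\label{sec:pencil}

In this section we turn the fields in $\MM(a)$ into points of $\PP^1\times\PP^1$. We need the following form of reduction theory.

\begin{lemma}\label{lem:red}
Let $\Lambda$ be a projective $\OO_k$--module of rank $2$, with a norm $\|\cdot\|_\sigma$ on $\Lambda\otimes k_\sigma$ for each infinite place $\sigma$. There are $\omega_1,\omega_2\in\Lambda$ spanning a submodule of bounded index, and numbers $0<\mu_1\le\mu_2$, such that
$$\|x_1\omega_1+x_2\omega_2\|_\sigma\asymp\mu_1|x_1|+\mu_2|x_2|\quad\mbox{for all $\sigma$ and all }x_1,x_2\in k_\sigma.$$
The constants depend only on $k$.
\end{lemma}
\begin{proof}
With respect to $\max_\sigma\|\cdot\|_\sigma$, take a shortest nonzero vector $\omega_1$ and a shortest vector $\omega_2\notin k\omega_1$. Let $\mu_1,\mu_2$ be their lengths. Multiplying them by a fixed integral basis of $k$ gives $2d$ independent vectors whose lengths are comparable to the successive minima of $\Lambda$ over $\Z$. By Minkowski's second theorem they span a sublattice of bounded index and have bounded orthogonality defect.
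\end{proof}

We call a vector over $k$ \emph{almost primitive} if its coordinates generate a fractional ideal from a finite set depending only on $k$.

Let $M\in\MM(a)$, and choose $\ida$ and $\alpha$. We apply Lemma \ref{lem:red} to $\ida^m$, where $\|\xi\|_\sigma$ is $H^{-m/2}$ times the larger absolute value of $\xi$ under the two embeddings above $\sigma$. Comparing norms and covolumes gives
\begin{equation}\label{eq:mu}
\mu_1\gg1,\qquad(\mu_1\mu_2)^d\asymp X^{1/2}.
\end{equation}
We round $\mu_1$ and $\mu_2$ to powers of $2$. The quadratic form
$$f(x):=a^{-m}\Norm_{M/k}(x_1\omega_1+x_2\omega_2)=Ax_1^2+Bx_1x_2+Cx_2^2$$
is integral and almost primitive, and it splits over $M$. Let $v\in k^2$ be the coordinate vector of the element $a^m$. Then
\begin{equation}\label{eq:main}
f(v)=a^m.
\end{equation}

Put $\gamma=\alpha/a^m$. The $k$--linear map $J:\xi\mapsto\gamma\bar\xi$ sends $\ida^m$ to $\ida^{m+1}$ and satisfies $J^2=a$. As $a$ is not a square, its matrix has the shape
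$$J=\begin{pmatrix}r&u\\u'&-r\end{pmatrix},\qquad r^2+uu'=a.$$
The entries have bounded denominators and $(a)$ is squarefree, so $(u,r,u')$ is almost primitive. The vector $Jv$ represents $\alpha$. Neither $a^m\ida^{-m}=\bar\ida^m$ nor $\alpha\ida^{-m}=\ida^{m+1}$ is divisible by a prime of $k$. Hence $v$ and $Jv$ are almost primitive as well.

The map $J$ multiplies lengths by $\asymp H^{1/2}$. So its entries have height $X^{O(1)}$, and all conjugates of $r$ are $O(H^{1/2})$. There are $O(Q^{1/2})$ choices for $r$, and then $O(X^\eps)$ for $u,u'$ by the divisor bound. Thus $\MM(a)$ splits into
\begin{equation}\label{eq:fam}
O(Q^{1/2}X^\eps)
\end{equation}
\emph{families}, in each of which $J,\mu_1,\mu_2$ are constant.

Consider one family. Since $\Tr_{M/k}(\gamma\bar\xi\bar\eta)$ is symmetric in $\xi$ and $\eta$, the map $J$ is self-adjoint for $f$. This means that $f$ lies in the pencil
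$$uA-rB-u'C=0.$$
Every form in the pencil satisfies $f(Jx)=af(x)$. Apply Lemma \ref{lem:red} to the integral forms of the pencil with the norms
$$\|f\|_\sigma=\max\bigl(|A|_\sigma/\mu_1^2,\ |B|_\sigma/(\mu_1\mu_2),\ |C|_\sigma/\mu_2^2\bigr).$$
We obtain forms $\varphi_1,\varphi_2$ of height $X^{O(1)}$ and of lengths $\nu_1,\nu_2$. The cross product of their coefficient vectors is $c\,(u,-r,-u')$, where $c\ne0$ has bounded denominator. From $a=r^2+uu'$ we get $|c^2a|_\sigma\ll(\nu_1\nu_2)^2(\mu_1\mu_2)^4$ for all $\sigma$, and so
\begin{equation}\label{eq:nu}
(\nu_1\nu_2)^{-d}\ll XQ^{-1/2}.
\end{equation}

Write $f=f_t:=t_1\varphi_1+t_2\varphi_2$. We call $(t,v)$ the \emph{solution} attached to $M$. The vectors $t$ and $v$ are almost primitive, have height $X^{O(1)}$, and satisfy
\begin{equation}\label{eq:box}
|t_i|_\sigma\ll1/\nu_i,\qquad|v_i|_\sigma\ll H^{m/2}/\mu_i.
\end{equation}
The point $(t_1:t_2)\in\PP^1$ already determines $M$. By a \emph{curve} we mean the zero set in $\PP^1\times\PP^1$ of a bihomogeneous form in $(t,v)$ which is irreducible over $k$, of bounded degree and of height $X^{O(1)}$.

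\begin{lemma}\label{lem:linear}
A curve of degree at most $1$ in $v$ contains $O(X^\eps)$ solutions of a family.
\end{lemma}
\begin{proof}
Degree $0$ is clear. Otherwise the curve says that $v$ is proportional to $G(t)=(G_1(t),G_2(t))$, where the $G_i$ are coprime integral forms of some degree $g\ge0$. For a solution write $G(t)=\lambda v$. Up to bounded factors $(\lambda)$ divides the resultant of $G_1$ and $G_2$, or the ideal they generate if $g=0$. So there are $O(X^\eps)$ choices for $(\lambda)$. The binary form $F(t):=f_t(G(t))$ has degree $n=2g+1$, and \eqref{eq:main} gives $F(t)=\lambda^2a^m$.

Suppose that $F$ has two non-proportional linear factors $F_1,F_2$ over its splitting field. The divisor bound leaves $O(X^\eps)$ possibilities for the ideals $(F_i(t))$, and then for the number $F_1(t)/F_2(t)$. This number determines $(t_1:t_2)$.

Suppose next that $n=1$. Then $G$ is constant, and there are $O(X^\eps)$ choices for $v$. If $f,f'$ belong to the same $v$, their difference vanishes at the independent vectors $v$ and $Jv$. Hence
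$$f(x)-f'(x)=c\det(x,v)\det(x,Jv),$$
and $c$ has bounded denominator by Gauss's lemma. We have
$$1\gg\|f-f'\|_\sigma\asymp|c|_\sigma H^{\ell/2}(\mu_1\mu_2)^{-2},$$
so $|\Norm(c)|\ll XQ^{-\ell/2}$. Since $\kappa<\ell/2$, this forces $c=0$.

Finally suppose that $n>1$ and that $F$ has a single root $t_0\in\PP^1(k)$. We show that there is no solution. For a linear form $\omega$, the product $\omega(x)\omega(Jx)$ lies in the pencil. Let $t(\omega)$ be its coordinate vector. The expressions
$$\Phi(\omega)=\omega\bigl(G(t(\omega))\bigr),\qquad\Phi^*(\omega)=\omega\bigl(JG(t(\omega))\bigr)$$
are forms of degree $n$ over $k$ in the two coefficients of $\omega$. Their product $F(t(\omega))$ has at most two roots. A common root would make $G(t_0)$ an eigenvector of $J$, which is impossible over $k$. So both are constant multiples of $n$th powers of linear forms over $k$.

Given a solution, take $\omega(x)=x_1\omega_1+x_2\omega_2$. Then $t(\omega)$ is proportional to $t$, so $\Phi^*(\omega)/\Phi(\omega)=\omega(Jv)/\omega(v)=\gamma$. It follows that $\alpha/\bar\alpha=\gamma/\bar\gamma=\beta^n$ for some $\beta\in M$. This element generates $(\ida/\bar\ida)^\ell$, whence $n=\ell$. Now $a\beta$ generates $\ida^2$, lies outside $k$, and has all conjugates $O(H)$. Since $d_{M/k}$ divides $(a\beta-a\bar\beta)^2$, we get $X\ll Q^2$, contrary to $\kappa>2$.
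\end{proof}

\section{Determinants}

We keep one family. Fix a bidegree $(g,b)$ and put $L=(g+1)(b+1)$. For $L$ solutions let $\Delta$ be the determinant formed by the values of the $L$ monomials of degree $g$ in $t$ and degree $b$ in $v$. It has bounded denominator. By \eqref{eq:mu}, \eqref{eq:nu} and \eqref{eq:box},
\begin{equation}\label{eq:U}
|\Norm(\Delta)|\ll Q^{U(g,b)},\qquad U(g,b):=\frac L2\Bigl(g\bigl(\kappa-\tfrac12\bigr)+b\bigl(m-\tfrac\kappa2\bigr)\Bigr).
\end{equation}

Let $\idp$ be a prime factor of $a$. We identify the completion of $\OO_k$ at $\idp$ with $\Z_p$, and normalize $\ord p=1$ on $\C_p$. The prime $p$ is large, so it divides none of our bounded indices. Modulo $p$ the matrix $J$ is nilpotent and nonzero. In a suitable basis of $\Z_p^2$ we therefore have $J(x_1,x_2)=(ax_2,x_1)$, and the pencil consists of the forms
$$A(x_1^2+ax_2^2)+Bx_1x_2.$$
For a solution $B$ is a unit because $\idp$ is unramified in $M$, and $v_1$ is a unit because $Jv$ is primitive. We call $y=A/B$ and $z=v_2/v_1$ its \emph{coordinates at} $\idp$. Up to a unit, $\Delta$ is the determinant of the monomials $y^iz^j$ with $i\le g$ and $j\le b$.

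Let $\Psi\in\Z[[T]]$ be the solution of $T(1+\Psi^2)+\Psi=0$, and put
$$\psi(y)=a^{-1/2}\Psi(a^{1/2}y)=-y-ay^3-\cdots.$$
This series has coefficients in $\Z_p$ and converges for $\ord y\ge0$. We have
\begin{equation}\label{eq:w}
w(y,z):=y(1+az^2)+z=\bigl(z-\psi(y)\bigr)\bigl(1+ay(z+\psi(y))\bigr).
\end{equation}
Thus \eqref{eq:main} shows that $\ord(z-\psi(y))=m$ for every solution.

For an integer $e\ge1$ we define
$$V_e(g,b):=\frac L2(ge+bm)-\frac{\ell^2b(b+1)(b+2)}{48(2e+1)},$$
except when $\ell=7$ and $g=b$, where we put
$$V_e(b,b):=\sum_{c=0}^b(2c+1)\bigl(ce+3(b-c)\bigr).$$
In both cases $V_{e+1}\ge V_e$.

\begin{lemma}\label{lem:local}
Let $(y_n,z_n)$, $1\le n\le L$, be points of $\C_p^2$ with
$$\ord y_n\ge0,\qquad\ord(y_n-y_1)\ge e,\qquad\ord(z_n-\psi(y_n))\ge m.$$
Then $\ord\det(y_n^iz_n^j)\ge V_e(g,b)$.
\end{lemma}
\begin{proof}
We begin with the general formula. Write
$$a^{1/2}y=a^{1/2}y_1+T,\qquad a^{1/2}z=\Psi(a^{1/2}y)+Y.$$
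At our points $\ord T\ge\lambda:=e+1/2$ and $\ord Y\ge\ell/2$. Every $(a^{1/2}y)^i(a^{1/2}z)^j$ is a series with integral coefficients in the monomials $T^hY^c$ with $c\le b$. When we expand the determinant, only sets of $L$ distinct monomials contribute. Suppose that such a set has $g+1+x_c$ members with exponent $c$, so that $\sum x_c=0$. Its contribution has valuation at least
\begin{multline*}
\sum_{c=0}^b\left(\lambda\binom{g+1+x_c}2+\frac{\ell c}2(g+1+x_c)\right)\\
=\frac L2\Bigl(g\lambda+\frac{b\ell}2\Bigr)+\sum_{c=0}^b\Bigl(\frac\lambda2x_c^2+\frac\ell2\bigl(c-\tfrac b2\bigr)x_c\Bigr).
\end{multline*}
Completing squares, the last sum is at least
$$-\frac{\ell^2}{8\lambda}\sum_{c=0}^b\bigl(c-\tfrac b2\bigr)^2=-\frac{\ell^2b(b+1)(b+2)}{48(2e+1)}.$$
Removing the powers of $a^{1/2}$ subtracts $L(g+b)/4$, which gives the claim.

Now let $\ell=7$ and $g=b$. Put $T=y-y_1$ and $\psi(y)=\psi_0+\psi_1T+\psi_2T^2+\cdots$. Here $\psi_1$ is a unit. The substitution
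$$z'=\frac{\psi_1(z-\psi_0)}{\psi_1^2+\psi_2(z-\psi_0)}$$
changes the determinant by a unit, and $\ord(z'-T)\ge3$ at our points. Consider the integral polynomials of degree at most $c$ in each of $T$ and $z'$. Setting $z'=T$ maps them onto the polynomials of degree at most $2c$. The kernel is $z'-T$ times the same module for $c-1$. So the module for $b$ has a basis consisting of the products of $(z'-T)^{b-c}$, $0\le c\le b$, with one monomial of each total degree $h=0,\dots,2c$. The corresponding column has valuation at least $3(b-c)+he$. These numbers add up to $V_e(b,b)$.
\end{proof}

For points on a curve we can gain more. We use the following theorem of Dwork and Robba \cite{DR}. Let $F\in\C_p[y,z]$ have degree less than $p$ in $z$. If its leading coefficient and its discriminant with respect to $z$ have no zero in an open disc, then all roots of $F$ are given by power series in $y$ converging on that disc. This is also the statement that tame coverings of a disc are trivial \cite[Section 6.3]{Be}.

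\begin{lemma}\label{lem:curve}
Let $\Gamma$ be a curve of degree at least $2$ in $v$. Apart from $O(1)$ \emph{exceptional} classes, each residue class modulo $p^{e+1}$ has the following property. The solutions on $\Gamma$ with $y$ in this class fall into $O(1)$ sets, and any $L$ solutions from one set satisfy
$$\ord\Delta\ge\lceil V_e(g,b)\rceil+\binom L2.$$
\end{lemma}
\begin{proof}
We may assume that $\Gamma$ contains a solution. Its equation $F(y,z)=0$ is squarefree. It is coprime to $w$, since $f_t(v)$ is absolutely irreducible, is defined over $k$, and does not vanish at a solution. Consider the $O(1)$ zeros $y^*$ of the leading coefficient of $F$, of its discriminant, and of its resultant with $w$, all with respect to $z$. We declare the class of $y_1\in\Z_p$ exceptional if $\ord(y^*-y_1)>e$ for some $y^*$. Each $y^*$ accounts for at most one class.

Take any other class and write $y=y_1+p^eT$. By the theorem just quoted, over the disc $\ord T>0$ the curve is a union of $O(1)$ graphs of power series $z(T)$. We sort the solutions by these graphs, and consider a graph which contains one. The function $w$ has no zero on it, so by \eqref{eq:w} neither has $z(T)-\psi(y)$. A power series without zeros in a disc has constant absolute value there. Hence $\ord(z(T)-\psi(y))=m$ on the whole disc.

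Now regard the determinant as a power series in $T_1,\dots,T_L$. By Lemma \ref{lem:local} it has valuation at least $V_e(g,b)$ on the open unit polydisc, and so do all its coefficients. It is alternating, so it has no term of total degree less than $\binom L2$. At the solutions $T_n\in p\Z_p$, and the valuation of $\Delta$ is an integer or $\infty$.
\end{proof}

\section{Upper bounds}

We now compare the estimates of the last section.

\begin{definition}
Let $\kappa=e+1+\theta<\ell/2$ with an integer $e\ge1$ and $0<\theta<1/2$. We call $\kappa$ \emph{admissible} if there are positive integers $g,b,g'$ with
\begin{align}
U(g,b)&<(1-\theta)V_e(g,b)+\theta V_{e+1}(g,b),\label{eq:A}\\
U(g',1)&<\lceil V_e(g',1)\rceil+\theta\binom{2g'+2}2.\label{eq:B}
\end{align}
\end{definition}

\begin{proposition}\label{prop:count}
If $\kappa$ is admissible, then $\#\MM(a)\ll X^{1+\eps}Q^{-1/2}P^2$ for every modulus $a$.
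\end{proposition}
\begin{proof}
Let $\idp_1,\dots,\idp_{2s}$ be the prime factors of $a$, with norms $p_i$, and let $y^{(i)}$ be the first coordinate at $\idp_i$. Fix a family and the residues of all $y^{(i)}$ modulo $p_i^e$. By \eqref{eq:fam} there are $O(Q^{e+1/2}X^\eps)$ ways to do this. Put $q=\lceil2s\theta\rceil$. It suffices to show that $O(P^{q+1}X^\eps)$ solutions remain, because $P^{q+1}\le Q^\theta P^2$ and $Q^{e+1/2+\theta}=XQ^{-1/2}$.

For $I\subseteq\{1,\dots,2s\}$, an \emph{$I$--class} consists of the solutions with given residues $y^{(i)}\bmod p_i^{e+1}$ for all $i\in I$. There are $O(P^{\#I})$ such classes.

Let $\#I=q$. For $L$ solutions of one $I$--class, Lemma \ref{lem:local} shows that $\Delta$ is divisible by a product of powers of the $\idp_i$ of norm
$$\gg P^{(2s-q)V_e+qV_{e+1}}\ge Q^{(1-\theta)V_e+\theta V_{e+1}}.$$
By \eqref{eq:U} and \eqref{eq:A} we get $\Delta=0$. So a nonzero form of bidegree $(g,b)$ vanishes on the class. By Cramer's rule we can choose it, and hence its irreducible factors, of height $X^{O(1)}$. In this way we attach $O(1)$ curves to each $I$--class. For a solution $\xi$ let $\Gamma_I(\xi)$ be one of the curves of its $I$--class which passes through $\xi$.

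Suppose first that $\Gamma_I(\xi)$ depends on $I$. Any two sets of size $q$ are connected by exchanging one element at a time. So there are $I,I'$ with $\#(I\cup I')=q+1$ and $\Gamma_I(\xi)\ne\Gamma_{I'}(\xi)$. The $(I\cup I')$--class of $\xi$ leaves $O(1)$ choices for these two curves, and they meet in $O(1)$ points. Hence there are $O(P^{q+1})$ such solutions.

For every other solution the curve $\Gamma(\xi)=\Gamma_I(\xi)$ is independent of $I$. Only $O(P^q)$ curves occur. By Lemma \ref{lem:linear}, those of degree at most $1$ in $v$ carry $O(P^qX^\eps)$ solutions. So let $\Gamma(\xi)$ have degree at least $2$ in $v$. Call an index $i$ \emph{ordinary} for $\xi$ if the class of $y^{(i)}$ is not exceptional for $\Gamma(\xi)$ in Lemma \ref{lem:curve}. We are still free to choose $I$, and we distinguish two cases.

If $\xi$ has at least $q$ ordinary indices, we choose $I$ among them. We record $I$, the $I$--class of $\xi$, the curve $\Gamma(\xi)$, and for each $i\in I$ the set of Lemma \ref{lem:curve} containing $\xi$. There are $O(P^q)$ possible records. Take solutions with the same record, and a determinant of bidegree $(g',1)$. We apply Lemma \ref{lem:curve} for $i\in I$ and Lemma \ref{lem:local} for $i\notin I$. By \eqref{eq:U} and \eqref{eq:B} the determinant vanishes. So these solutions are zeros of a nonzero form of degree $1$ in $v$. This form is coprime to the equation of $\Gamma(\xi)$, and therefore each record belongs to $O(1)$ solutions.

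If $\xi$ has fewer than $q$ ordinary indices, we choose $I$ to contain all of them. We record $I$, the $I$--class, the curve $\Gamma(\xi)$, and for each $i\notin I$ the exceptional class containing $y^{(i)}$. Again there are $O(P^q)$ records. For two solutions with the same record, $\det(t,t')$ is divisible by $\idp_i^{e+1}$ for every $i$. By \eqref{eq:U} its norm is $O(Q^{e+1/2+\theta})$. As $\theta<1/2$ it vanishes, and the two solutions coincide.
\end{proof}

It remains to choose the parameters. Recall $\delta(\ell)$ from \eqref{eq:delta}.

\begin{lemma}\label{lem:adm}
There are admissible numbers arbitrarily close to $1/(2\delta(\ell))$.
\end{lemma}
\begin{proof}
For $\ell=7$ take $e=1$ and $g=b$. Then $U(b,b)=b(b+1)^2(7+\theta)/4$. As $b\to\infty$, the right hand side of \eqref{eq:A} is asymptotic to $b^3(5+2\theta)/3$. So \eqref{eq:A} holds for large $b$ if $\theta>1/5$. With $g'=1$, condition \eqref{eq:B} reads $7+\theta<6+6\theta$, which again means $\theta>1/5$. Thus we may let $\kappa$ decrease to $11/5$.

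Let $\ell\ge11$ and put $\tau=(1-\theta)/(2e+1)+\theta/(2e+3)$. Condition \eqref{eq:A} is equivalent to
$$g+\frac{\ell^2\tau\, b(b+2)}{12(g+1)}<b\kappa.$$
With $g=\lfloor b\kappa/2\rfloor$ and large $b$ this holds as soon as
\begin{equation}\label{eq:A2}
\ell^2\tau<3\kappa^2.
\end{equation}
Condition \eqref{eq:B} is equivalent to
\begin{equation}\label{eq:B2}
g'+\frac2{g'+1}\left\lfloor\frac{\ell^2}{16e+8}\right\rfloor<\kappa+2\theta(g'+1).
\end{equation}

For $\ell=11$ take $e=g'=2$. Then \eqref{eq:A2} follows from $121/5<27$, and \eqref{eq:B2} reads $4<3+7\theta$. So $\kappa$ may decrease to $22/7$.

For $\ell=13$ take $e=g'=2$ and $\theta=1/4$, so that $\kappa=13/4$. The two conditions read $13/70<3/16$ and $14/3<19/4$.

For $\ell\ge17$ we have $9\le j<(4\ell^2/3)^{1/3}+4<(2\ell+2)/3$. Take $e=(j-3)/2$. At $\theta=1/2$ we have $\kappa=j/2<\ell/2$ and $\tau<1/(j-2)$. So \eqref{eq:A2} holds by the definition of $j$, and \eqref{eq:B2} holds for a large $g'$. Both strict inequalities persist for $\theta$ slightly below $1/2$.
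\end{proof}

\begin{theorem}\label{main}
Let $k$ be a number field, $\ell\ge7$ a prime, and $\delta(\ell)$ as in \eqref{eq:delta}. For every $\eps>0$ we have, with constants depending only on $k$, $\ell$ and $\eps$:
\begin{enumerate}
\item $S(X)\ll X^{3/2-\delta(\ell)+\eps}$.
\item $Z(k,D_\ell;x)\ll x^{(3/2-\delta(\ell))a(D_\ell)+\eps}$.
\item $Z(k,D_\ell(2\ell);x)\ll x^{(3/2-\delta(\ell))a(D_\ell(2\ell))+\eps}$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma \ref{lem:adm} there is an admissible $\kappa$ with $1/(2\kappa)>\delta(\ell)-\eps$. Choose $s$ so large that $P^2=X^{1/(s\kappa)}\le X^\eps$. Lemma \ref{lem:amp} and Proposition \ref{prop:count} give
$$S(X)-S(X/2)\ll X^{3/2-1/(2\kappa)+3\eps}.$$
Summing over dyadic ranges proves (1). Lemma \ref{lem:transfer} then gives (2) and (3).
\end{proof}

For the smallest prime covered by the theorem we obtain the following.

\begin{corollary}
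Let $k$ be any number field.
\begin{enumerate}
\item The average of $\#\Cl_M[7]$ over the quadratic extensions $M/k$ with $\Norm(d_{M/k})\le X$ is $O(X^{3/11+\eps})$.
\item $Z(k,D_7;x)\ll x^{14/33+\eps}$ and $Z(k,D_7(14);x)\ll x^{2/11+\eps}$.
\end{enumerate}
\end{corollary}

For comparison, the exponents in \cite{Kl} for these two groups over $\Q$ are $1/2$ and $3/14$. Conjecture \ref{con} asks for $1/3$ and $1/7$.

\end{document}
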